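\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\grad}{\mathrm{grad}^{1,0}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\negl}{O(k^{-\infty})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{A short proof of the quantisation of extremal K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
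\maketitle

\begin{abstract}
Let $\omega$ be an extremal metric on a polarised K\"ahler manifold $(X,L)$. We give a short proof of Hashimoto's theorem that $\omega$ is a limit of K\"ahler metrics $\omega_k$ whose Bergman functions $\rho_k(\omega_k)$ have holomorphic gradient. The metrics exist for every large $k$, converge in $C^\infty$, and are obtained without replacing $L$ by a power. A maximum principle turns a formal solution into a projective embedding, and one application of the Brouwer degree corrects this embedding to an exact solution.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Donaldson's quantisation}

Let $L$ be an ample line bundle on a compact connected complex manifold $X$ of dimension $n$, and let $h$ be a hermitian metric on $L$ with K\"ahler form $\omega\in c_1(L)$. The \textbf{Bergman function} of $\omega$ is $\rho_k(\omega)=\sum_i|s_i|^2_{h^k}$, where $\{s_i\}$ is a basis of $H^0(X,L^k)$ that is orthonormal for $\int_Xh^k(\cdot,\cdot)\,\omega^n/n!$. One calls $\omega$ \textbf{balanced} at the level $k$ when this function is constant.

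Donaldson \cite{don} showed that, if $\mathrm{Aut}_0(X,L)$ is trivial, a metric of constant scalar curvature in $c_1(L)$ is a smooth limit of balanced metrics. Here $\mathrm{Aut}_0(X,L)$ is the identity component of the group of automorphisms of $X$ that lift to $L$. The hypothesis on this group cannot be dropped \cite{osy}.

\subsection{Statement of the result}

A K\"ahler metric is \textbf{extremal} if its scalar curvature satisfies $\bar\partial\,\grad_\omega S(\omega)=0$. Hashimoto \cite{has} extended Donaldson's theorem to such metrics by imposing the same equation on the Bergman function. We prove his theorem in the following form.

\begin{theorem}\label{main}
Let $\omega\in c_1(L)$ be extremal, and put $K:=\mathrm{Isom}(\omega)\cap\mathrm{Aut}_0(X,L)$. For every sufficiently large $k$ there is a $K$-invariant K\"ahler metric $\omega_k\in c_1(L)$ with
\[
\bar\partial\,\grad_{\omega_k}\rho_k(\omega_k)=0,
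\]
and $\|\omega_k-\omega\|_{C^l}=O(1/k)$ for every $l\in\mathbb{N}$.
\end{theorem}

This contains the main theorem of \cite[\S 1.2]{has}, in which $L$ may be replaced by a power and the sequence may depend on $l$. Smooth convergence is also stated in the survey \cite{hassurvey}.

The one substantial result that we quote is the asymptotic expansion of the Bergman function (Theorem \ref{bergman}). Otherwise we use textbook material: the linearisation of the scalar curvature, elliptic theory on a compact manifold, Borel's lemma, interpolation between $C^l$-norms, and the Brouwer degree.

\subsection{Comparison to previously known proofs}

Like \cite{has} and the related works \cite{mab18,st,sey}, we follow Donaldson's plan of solving the equation to high order in $1/k$ and then removing the error in finite dimensions. The proof in \cite{has} has four stages, and each becomes shorter here.

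\begin{enumerate}
\item \emph{The formal solution.} In \cite[\S 3]{has} the linear operator to be inverted depends on $k$ and on the order of approximation, so its kernel and inverse must be shown to converge. We treat the holomorphic vector field as an unknown in a fixed vector space, as is customary in the deformation theory of extremal metrics (cf.~\cite{ls}). Only one operator is then inverted.

\item \emph{The passage to a projective embedding.} In \cite[\S\S 3.2, 4.2]{has} the formal solution is approximated again by Fubini--Study metrics, and the centre of mass is recovered through a quantitative injectivity statement for the Fubini--Study map (see Remark \ref{inj}). We write the embedding down explicitly and control it by evaluating a first order equation at a maximum and a minimum (Proposition \ref{embed}).

\item \emph{The Hessian estimate.} In \cite[\S 5.2]{has} this rests on the estimates of Phong--Sturm \cite{ps} and Mabuchi \cite{mab05}. We include a full proof, which condenses their argument into a Taylor expansion and one elliptic inequality.

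\item \emph{The exact solution.} In \cite[\S\S 5.3, 5.4]{has} it is the limit of an infinite sequence of gradient flows, with the vector field corrected after each one. We use the monotonicity of the matrix map $M\mapsto-M^{-1}$ to show that a map on a small sphere has degree one (\S\ref{completion}). This finds the metric and the vector field together, with no flow, iteration or energy functional.
\end{enumerate}

To our knowledge, the arguments in the second and fourth items are new in this problem. The other ingredients are credited where they appear.

\subsection{Organisation of the paper}

Section \ref{background} collects facts on holomorphic vector fields. The formal solution is found in \S\ref{formal} and converted into an embedding in \S\ref{reduction}. Theorem \ref{main} is proved in \S\ref{degree}, and \S\ref{related} comments on neighbouring results.

\begin{notation}
From now on K\"ahler forms are multiplied by $2\pi$, with $\rho_k$ left unchanged; this does not affect the theorem. Thus the extremal metric is locally $\omega=\ai\ddbar\varphi=\ai g_{i\bar j}dx^i\wedge d\bar x^j$, where $h=e^{-\varphi}$, and $S=-g^{i\bar j}\partial_i\partial_{\bar j}\log\det g$. For a K\"ahler potential $\phi$ we put
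\[
h_\phi:=e^{-\phi}h,\qquad\omega_\phi:=\omega+\ai\ddbar\phi,\qquad d\nu_\phi:=\frac1{n!}\Big(\frac{k\omega_\phi}{2\pi}\Big)^n .
\]
We write $L^2(\phi)$ for the inner product $\int_Xh_\phi^k(\cdot,\cdot)\,d\nu_\phi$ on $H^0(X,L^k)$, so that an $L^2(\phi)$-orthonormal basis satisfies $\sum_i|s_i|^2_{h_\phi^k}=k^{-n}\rho_k(\omega_\phi)$.

We take $k$ so large that $L^k$ is very ample, and set $N:=\dim H^0(X,L^k)=O(k^n)$. Matrices carry the norm $\|B\|^2=\tr(BB^*)$. Constants $c,C>0$ are independent of $k$. A quantity is $\negl$ if it is $O(k^{-m})$ for every $m$. For functions, $O(\cdot)$ refers to every $C^l$-norm unless we say otherwise.
\end{notation}

\section{Background}\label{background}

\subsection{Holomorphic vector fields and their action on sections}

Let $\F$ be the space of smooth real $K$-invariant functions on $X$. Write $\D f=(\nabla_{\bar i}\nabla_{\bar j}f)$, computed with $\omega$, so that $\D f=0$ exactly when $\xi_f:=\grad_\omega f=g^{i\bar j}(\partial_{\bar j}f)\partial_i$ is holomorphic. The space
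\[
\fh:=\{u\in\F\mid\D u=0\}
\]
is finite dimensional. It contains the constants, and it contains $S=S(\omega)$ because $\omega$ is extremal.

Let $\tilde K$ be the group of holomorphic bundle automorphisms of $L$ that preserve $h$ and cover an element of $K$. It surjects onto $K$, since any lift of an element of $K$ preserves the curvature of $h$ and so multiplies $h$ by a constant. For $u\in\fh$, a K\"ahler potential $\phi\in\F$ and $s\in H^0(X,L^k)$, define
\[
u_\phi:=u+\xi_u\phi,\qquad A_us:=us+\tfrac1k\nabla_{\xi_u}s ,
\]
where $\nabla$ is the Chern connection of $h^k$. The second formula is Kostant's \cite{kos}.

\begin{lemma}\label{kostant}
\begin{enumerate}
\item $A_u$ is an endomorphism of $H^0(X,L^k)$ commuting with $\tilde K$, and $\ai kA_u$ generates the action of a one-parameter subgroup of $\tilde K$.
\item $u_\phi\in\F$ and $\grad_{\omega_\phi}u_\phi=\xi_u$.
\item Every $s\in H^0(X,L^k)$ satisfies
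\begin{equation}\label{transport}
h_\phi^k(A_us,s)=\big(u_\phi+\tfrac1k\xi_u\big)|s|^2_{h_\phi^k}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In a local holomorphic frame,
\begin{equation}\label{local}
A_us=(u-\xi_u\varphi)s+\tfrac1k\xi_us ,
\end{equation}
and $\partial_{\bar j}(u-\xi_u\varphi)=\partial_{\bar j}u-\xi_u^ig_{i\bar j}=0$. So $A_u$ preserves local holomorphic sections. It commutes with $\tilde K$ because $u$ and $h$ are invariant.

Consider the real holomorphic vector field $\eta=\ai(\xi_u-\bar\xi_u)$. The derivation $\nabla_\eta+\ai ku$ of $L^k$ is compatible with $h^k$, as $u$ is real, and it equals $\ai kA_u$ on local holomorphic sections. For $k=1$ it therefore generates a flow of holomorphic automorphisms of $(L,h)$. This flow preserves the curvature $\omega$, so it lies in $\tilde K$, and the first claim follows.

In particular $\eta\phi=0$, so $u_\phi$ is real, and it is clearly invariant. The identity $\partial_{\bar j}u_\phi=\xi_u^i(g_{i\bar j}+\partial_i\partial_{\bar j}\phi)$ completes the second claim. The third follows from (\ref{local}) by applying $\xi_u$ to $s\bar s\,e^{-k(\varphi+\phi)}$.
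\end{proof}

\subsection{The Lichnerowicz operator}

The linearisation of the scalar curvature at $\omega$ is $\psi\mapsto-\D^*\D\psi+\bar\xi_S\psi$ (see \cite{ls} or \cite[Chapter 4]{sze}). For $\psi\in\F$ the function $\xi_S\psi$ is real, as we have just seen, so
\begin{equation}\label{linear}
\frac{d}{d\tau}\Big|_{\tau=0}S(\omega_{\tau\psi})=-\D^*\D\psi+\xi_S\psi .
\end{equation}
Hence $\D^*\D$ agrees on $\F$ with its real part. The latter is a nonnegative self-adjoint elliptic operator of order four which commutes with $K$, and its kernel in $\F$ is $\fh$. Elliptic theory gives
\begin{equation}\label{fredholm}
\F=\fh\oplus\D^*\D\,\F
\end{equation}
and
\begin{equation}\label{elliptic}
\|f\|_{W^{2,2}(\omega)}\le C\|\D f\|_{L^2(\omega)}\qquad\text{for }f\in\fh^\perp,
\end{equation}
where $\fh^\perp$ is the $L^2(\omega)$-orthogonal complement of $\fh$ in $\F$.

\section{Construction of approximate solutions}\label{formal}

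We use the following theorem; see \cite{zel,lu}, and \cite[Theorems 4.1.1 and 4.1.2]{mm} or \cite[Proposition 6]{don} for the uniform statement.

\begin{theorem}[Tian, Catlin, Zelditch, Lu]\label{bergman}
There are functions $b_j(\omega_\phi)$, given by universal contractions of polynomials in the curvature of $\omega_\phi$ and its covariant derivatives, with $b_1=S/2$, such that for all $m,l$
\[
\Big\|k^{-n}\rho_k(\omega_\phi)-1-\sum_{j=1}^mk^{-j}b_j(\omega_\phi)\Big\|_{C^l}\le C_{m,l}\,k^{-m-1}.
\]
The constants are uniform when $\phi$ ranges over a $C^\infty$-bounded set on which $\omega_\phi\ge\omega/2$.
\end{theorem}

By Lemma \ref{kostant}, it suffices to solve $k^{-n}\rho_k(\omega_\phi)=u_\phi$ for a pair $(\phi,u)\in\F\times\fh$. We first do so up to a rapidly decreasing error.

\begin{proposition}\label{approx}
There are $\phi_k\in\F$ and $u_k\in\fh$, with $\phi_k=O(1/k)$ and $u_k=1+O(1/k)$, such that
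\[
k^{-n}\rho_k(\omega_{\phi_k})=u_k+\xi_{u_k}\phi_k+\negl .
\]
\end{proposition}

\begin{proof}
Let $\phi=O(\hbar)$ and $u=1+\hbar S/2+O(\hbar^2)$ be formal power series in $\hbar$ with coefficients in $\F$ and $\fh$ respectively. Taylor expansion defines a series
\[
E(\phi,u):=1+\sum_{j\ge1}\hbar^jb_j(\omega_\phi)-u-\xi_u\phi
\]
with coefficients in $\F$, and $E(0,1+\hbar S/2)=O(\hbar^2)$. Suppose that $E(\phi,u)=\hbar^{m+1}R+O(\hbar^{m+2})$ for some $m\ge1$. For $\psi\in\F$ and $v\in\fh$, the formula (\ref{linear}) and $\xi_u=\hbar\xi_S/2+O(\hbar^2)$ give
\[
E(\phi+\hbar^m\psi,\,u+\hbar^{m+1}v)=\hbar^{m+1}\big(R-\tfrac12\D^*\D\psi-v\big)+O(\hbar^{m+2}).
\]
By (\ref{fredholm}) we can choose $\psi$ and $v$ so that the bracket vanishes. Induction yields formal series with $E(\phi,u)=0$.

By Borel's lemma there are $\phi_k\in\F$ and $u_k\in\fh$ having these series as asymptotic expansions in $\hbar=1/k$, in every $C^l$-norm: truncate at an order that tends to infinity slowly enough with $k$. Theorem \ref{bergman} applies uniformly to the $\phi_k$ for large $k$, and gives the claim.
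\end{proof}

\section{Reduction to a finite dimensional problem}\label{reduction}

\subsection{The centre of mass}

We regard a basis $z$ of $H^0(X,L^k)$ as a column vector, that is, as a holomorphic section of $L^k\otimes\C^N$. Its \textbf{Fubini--Study potential} is $\phi_z:=\frac1k\log|z|^2_{h^k}$. We abbreviate $h_{\phi_z},\omega_{\phi_z},d\nu_{\phi_z}$ to $h_z,\omega_z,d\nu_z$; thus $|z|_{h_z^k}=1$. The \textbf{centre of mass} of $z$, and the function associated to a hermitian matrix $B$, are
\[
\bar\mu(z):=\int_X\frac{zz^*}{z^*z}\,d\nu_z,\qquad f_B:=\frac{z^*Bz}{z^*z}.
\]
They are related by $\tr(B\bar\mu(z))=\int_Xf_B\,d\nu_z$. As $\bar\mu(z)$ is the Gram matrix of $z$ for $L^2(\phi_z)$, the basis $\bar\mu(z)^{-1/2}z$ is orthonormal, and therefore
\begin{equation}\label{rho}
k^{-n}\rho_k(\omega_z)=f_{\bar\mu(z)^{-1}} .
\end{equation}
This observation appears in \cite[\S 2.2]{has}, where it is attributed to Fine.

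Given $z$, we identify an endomorphism $T$ of $H^0(X,L^k)$ with the matrix defined by $Tz_i=\sum_jT_{ij}z_j$.

\begin{definition}
A basis $z$ is \textbf{equivariant} if $\tilde K$ acts on it by unitary matrices. In that case $\fm$ denotes the space of hermitian matrices commuting with $\tilde K$, and $\fa:=\{A_u\mid u\in\fh\}$. By Lemma \ref{kostant}, $\fa$ is a subspace of $\fm$. We write $\fa^\perp$ for its orthogonal complement in $\fm$ with respect to $\tr(BB')$.
\end{definition}

If $z$ is equivariant and $P\in\fm$ is invertible, then $\tilde K$, and hence each $A_u$, has the same matrices in the basis $Pz$ as in $z$. So $Pz$ is equivariant, with the same $\fm$ and $\fa$.

\begin{lemma}\label{equiv}
Let $z$ be equivariant. Then $\phi_z\in\F$, $\bar\mu(z)\in\fm$, and $f_B\in\F$ for $B\in\fm$. Moreover $f_{A_u}=u_{\phi_z}$ for $u\in\fh$. In particular, if $\bar\mu(z)^{-1}\in\fa$, then $\bar\partial\,\grad_{\omega_z}\rho_k(\omega_z)=0$.
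\end{lemma}

\begin{proof}
Pulling back by an element of $\tilde K$ replaces $z$ by $Uz$ with $U$ unitary. This fixes $\phi_z$ and $d\nu_z$ and conjugates $zz^*/z^*z$ by $U$, which proves the first three assertions. To obtain $f_{A_u}=u_{\phi_z}$, sum (\ref{transport}) over the entries of $z$ and use $|z|_{h_z^k}=1$. The last assertion now follows from (\ref{rho}) and the second part of Lemma \ref{kostant}.
\end{proof}

\subsection{Approximate solutions in terms of the centre of mass}

Take $\phi_k,u_k$ from Proposition \ref{approx}, and put
\[
A:=A_{u_k},\qquad\xi:=\xi_{u_k},\qquad\theta:=u_k+\xi\phi_k=1+O(1/k).
\]
The inner product $L^2(\phi_k)$ is $\tilde K$-invariant, so $A$ is self-adjoint for it. Choose an orthonormal basis $s$ with $As_i=a_is_i$; it is equivariant. Evaluating (\ref{transport}) at a maximum point of $|s_i|^2_{h^k_{\phi_k}}$ shows that $a_i$ is a value of $\theta$. Thus
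\begin{equation}\label{eigen}
a_i=1+O(1/k)\quad\text{uniformly in }i .
\end{equation}
For large $k$ we can therefore define equivariant bases
\[
z_B:=e^{B/2}A^{-1/2}s\qquad(B\in\fm),
\]
all of which have the same $\fm$ and $\fa$ as $s$. We write $M_B:=\bar\mu(z_B)$.

\begin{proposition}\label{embed}
Let $0\le r_k=\negl$. Uniformly for $B\in\fm$ with $\|B\|\le r_k$, we have
\[
\phi_{z_B}=\phi_k+\negl,\qquad\|M_B^{-1}-A\|=\negl .
\]
\end{proposition}

\begin{proof}
Put $w_B:=|z_B|^2_{h^k_{\phi_k}}$, so that $\phi_{z_B}=\phi_k+\frac1k\log w_B$. Summing (\ref{transport}) over the entries $a_i^{-1/2}s_i$ of $z_0$ gives
\[
\theta w_0+\tfrac1k\xi w_0=\sum_i|s_i|^2_{h^k_{\phi_k}}=k^{-n}\rho_k(\omega_{\phi_k})=\theta+\negl .
\]
The term $\xi w_0$ vanishes where $w_0$ is largest and where it is smallest. Hence $\|w_0-1\|_{C^0}=\negl$. Since $e^{-r_k}w_0\le w_B\le e^{r_k}w_0$, the same holds for $w_B$.

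To control derivatives, work in a fixed finite system of charts and frames. There $h_{\phi_k}=e^{-\varphi_k}$ with $\varphi_k$ bounded in every $C^l$, and $z_B$ is a holomorphic $\C^N$-valued function with $|z_B|^2=w_Be^{k\varphi_k}$. On the polydisc of radius $1/k$ about a point $x$ we thus have $|z_B|\le Ce^{k\varphi_k(x)/2}$. Cauchy's estimates, whose constants do not depend on $N$, give $|\partial^\alpha z_B|\le C_\alpha k^{|\alpha|}e^{k\varphi_k/2}$ at $x$. By the Leibniz rule, $\|w_B\|_{C^l}\le C_lk^l$ for every $l$. Interpolation now yields
\[
\|w_B-1\|_{C^l}^2\le C_l\,\|w_B-1\|_{C^0}\,\|w_B-1\|_{C^{2l}}=\negl ,
\]
which proves the first estimate.

It follows that $h^k_{z_B}\,d\nu_{z_B}=(1+\negl)\,h^k_{\phi_k}\,d\nu_{\phi_k}$. So $M_B$ lies between two multiples $1+\negl$ of the Gram matrix of $z_B$ for $L^2(\phi_k)$, which is $e^{B/2}A^{-1}e^{B/2}$. By (\ref{eigen}), $M_B^{-1}-A=\negl$ in the operator norm. Passing to $\|\cdot\|$ costs only a factor $\sqrt N=O(k^{n/2})$.
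\end{proof}

\section{Degree argument}\label{degree}

\subsection{Derivative of the centre of mass}

Let $z$ be a basis and $B$ a hermitian matrix. At each point of $X$, let $(Bz)^\perp$ be the component of $Bz$ orthogonal to the span of $z,\partial_1z,\dots,\partial_nz$. This span does not depend on the coordinates or the frame. By (\ref{local}),
\begin{equation}\label{tangent}
(A_uz)^\perp=0\qquad(u\in\fh).
\end{equation}
In this subsection, pointwise inner products and the operator $\D_z=(\nabla_{\bar i}\nabla_{\bar j})$ are those of $h_z^k$ and $\omega_z$.

The identities (\ref{parseval}) and (\ref{variation}) below are known; see \cite{don,ps,fine}. The inequality (\ref{gauss}) is an explicit form of Phong and Sturm's bound on the second fundamental form \cite[\S 5]{ps}.

\begin{lemma}
For hermitian matrices $B,B'$ we have
\begin{gather}
\langle Bz,B'z\rangle=f_Bf_{B'}+\tfrac1k\langle\bar\partial f_B,\bar\partial f_{B'}\rangle+\langle(Bz)^\perp,(B'z)^\perp\rangle,\label{parseval}\\
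|\D_zf_B|^2\le\big(n(n+1)k^2-kS(\omega_z)\big)\,|(Bz)^\perp|^2,\label{gauss}\\
\frac{d}{d\tau}\Big|_{\tau=0}\tr\big(B'\bar\mu(e^{\tau B/2}z)\big)=\mathrm{Re}\int_X\langle(Bz)^\perp,(B'z)^\perp\rangle\,d\nu_z .\label{variation}
\end{gather}
\end{lemma}

\begin{proof}
Choose K\"ahler normal coordinates $x$ for $\omega_z$ at a given point, and a holomorphic frame in which $z^*z=e^{k\chi}$ with $\chi=|x|^2+O(|x|^4)$. At the origin $\langle\partial^\alpha z,\partial^\beta z\rangle=\partial^\alpha\bar\partial^\beta e^{k\chi}$. Since $e^{k\chi}=1+k|x|^2+O(|x|^4)$, the vectors $z,k^{-1/2}\partial_1z,\dots,k^{-1/2}\partial_nz$ are orthonormal there, and each $\partial_i\partial_jz$ is orthogonal to all of them. Moreover, at the origin,
\[
\sum_{i,j}|\partial_i\partial_jz|^2=\sum_{i,j}\partial_i\partial_j\partial_{\bar i}\partial_{\bar j}\big(\tfrac12k^2|x|^4+k\chi\big)=n(n+1)k^2-kS(\omega_z).
\]
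Differentiating $f_B=e^{-k\chi}z^*Bz$ at the origin gives
\[
f_B=\langle Bz,z\rangle,\qquad\partial_{\bar j}f_B=\langle Bz,\partial_jz\rangle,\qquad\partial_{\bar i}\partial_{\bar j}f_B=\langle Bz,\partial_i\partial_jz\rangle=\langle(Bz)^\perp,\partial_i\partial_jz\rangle .
\]
So (\ref{parseval}) is Parseval's identity and (\ref{gauss}) is the Cauchy--Schwarz inequality.

Along $e^{\tau B/2}z$, the derivative of $f_{B'}$ at $\tau=0$ is $\mathrm{Re}\langle Bz,B'z\rangle-f_Bf_{B'}$. That of $\phi_z$ is $f_B/k$, so that of $d\nu_z$ is $\frac1k(\Delta f_B)\,d\nu_z$, where $\Delta=\tr_{\omega_z}\ai\ddbar$. Now differentiate $\int_Xf_{B'}\,d\nu_z$, integrate by parts and use (\ref{parseval}) to get (\ref{variation}).
\end{proof}

The next estimate is due to Phong--Sturm \cite{ps} for discrete automorphism groups, and to Mabuchi \cite{mab05} and Seyyedali \cite[\S 3]{sey} in relative settings. The step of subtracting an element of $\fa$ is as in \cite{sey}.

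\begin{proposition}\label{gap}
There are $\epsilon,c>0$, independent of $k$, such that every equivariant basis $z$ with $\|\phi_z\|_{C^4}\le\epsilon$ and $\bar\mu(z)\ge\frac12I$ satisfies
\[
\int_X|(Bz)^\perp|^2\,d\nu_z\ge ck^{-2}\|B\|^2\qquad\text{for all }B\in\fa^\perp .
\]
\end{proposition}

\begin{proof}
For small $\epsilon$, the metrics $\omega_z$ and $\omega$ are uniformly equivalent, $S(\omega_z)$ is bounded, and $|\D_zf-\D f|\le C\epsilon|df|$. Absorbing this error in (\ref{elliptic}) gives
\begin{equation}\label{elliptic2}
\int_X\big(f^2+|\bar\partial f|^2\big)\,d\nu_z\le C\int_X|\D_zf|^2\,d\nu_z\qquad(f\in\fh^\perp).
\end{equation}
Also, the map $u\mapsto u_{\phi_z}$ followed by the orthogonal projection to $\fh$ is within $C\epsilon$ of the identity of $\fh$, so it is invertible for small $\epsilon$.

Given $B\in\fa^\perp$, we can therefore choose $u\in\fh$ with $f:=f_B-u_{\phi_z}\in\fh^\perp$. Put $B':=B-A_u$. Then $\|B\|\le\|B'\|$ because $B\perp A_u$. We have $f_{B'}=f$ by Lemma \ref{equiv}, and $(B'z)^\perp=(Bz)^\perp$ by (\ref{tangent}). Using (\ref{parseval}), then (\ref{elliptic2}) and (\ref{gauss}), we obtain
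\[
\tfrac12\|B\|^2\le\tr\big(B'^2\bar\mu(z)\big)=\int_X|B'z|^2\,d\nu_z
=\int_X\Big(f^2+\tfrac1k|\bar\partial f|^2+|(Bz)^\perp|^2\Big)d\nu_z
\le Ck^2\int_X|(Bz)^\perp|^2\,d\nu_z .\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}\label{completion}

Set
\[
\delta_k:=\|M_0^{-1}-A\|+e^{-k},\qquad r_k:=k^3\delta_k,\qquad\mathbb{B}:=\{B\in\fa^\perp\mid\|B\|\le r_k\}.
\]
Proposition \ref{embed} for $B=0$ shows that $0<r_k=\negl$, so that proposition applies on all of $\mathbb{B}$. Together with (\ref{eigen}), it shows that for large $k$ and all $B\in\mathbb{B}$,
\begin{equation}\label{ball}
\phi_{z_B}=O(1/k),\qquad\tfrac12I\le M_B\le2I .
\end{equation}
In particular, Proposition \ref{gap} applies to each such $z_B$.

Let $\pi:\fm\to\fa^\perp$ be the orthogonal projection. It suffices to find a zero of the continuous map
\[
W:\mathbb{B}\to\fa^\perp,\qquad W(B):=-\pi(M_B^{-1}).
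\]
Indeed, $W(B)=0$ means $M_B^{-1}\in\fa$, and then $\omega_k:=\omega_{z_B}$ has all the required properties by Lemma \ref{equiv} and (\ref{ball}). If $\fa^\perp=0$ there is nothing to prove, so assume otherwise.

We compare $W$ with $Y(B):=M_B-M_0\in\fm$. By (\ref{variation}), for every hermitian $B'$,
\[
\tr\big(B'Y(B)\big)=\int_0^1\mathrm{Re}\int_X\langle(Bz_{\tau B})^\perp,(B'z_{\tau B})^\perp\rangle\,d\nu_{z_{\tau B}}\,d\tau .
\]
Taking $B'\in\fa$ and using (\ref{tangent}), we see that $Y(B)\in\fa^\perp$. Taking $B'=B\in\partial\mathbb{B}$ and using Proposition \ref{gap}, we get
\begin{equation}\label{first}
\tr\big(BY(B)\big)\ge ck^{-2}r_k^2>0,\qquad\text{and hence}\qquad\|Y(B)\|\ge ck\delta_k .
\end{equation}

Fix $B\in\partial\mathbb{B}$ and write $Y=Y(B)$. Since $Y\in\fa^\perp$, $A\in\fa$ and $M_0^{-1}-M_B^{-1}=M_0^{-1}YM_B^{-1}$, we have
\begin{align}
\tr\big(YW(B)\big)=\tr\big(Y(A-M_B^{-1})\big)
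&=\tr\big(YM_0^{-1}YM_B^{-1}\big)+\tr\big(Y(A-M_0^{-1})\big)\notag\\
&\ge\|M_0^{-1/2}YM_B^{-1/2}\|^2-\delta_k\|Y\|\notag\\
&\ge\tfrac14\|Y\|^2-\delta_k\|Y\|>0 ,\label{second}
\end{align}
by (\ref{ball}) and (\ref{first}), as soon as $ck>4$.

The segment joining two vectors with positive inner product misses the origin. By (\ref{second}) and (\ref{first}), the maps $W$, $Y$ and the inclusion are therefore homotopic as maps $\partial\mathbb{B}\to\fa^\perp\setminus\{0\}$. So $W$ has degree one on $\partial\mathbb{B}$, and it must vanish somewhere in $\mathbb{B}$. This proves Theorem \ref{main}. \qed

\begin{remark}
The potential of $\omega_k$ is $\phi_k+\negl$. Hence $\omega_k$ has a complete asymptotic expansion in powers of $1/k$, whose coefficients are computed by the recursion in Proposition \ref{approx}.
\end{remark}

\section{Relationship to related works}\label{related}

Extremal metrics have two other quantisations. Mabuchi \cite{mab18} and Seyyedali \cite{sey} require $\bar\mu$ itself to generate automorphisms of $X$, and Sano--Tipler \cite{st} require this of $\log\bar\mu$, whereas Theorem \ref{main} concerns $\bar\mu^{-1}$. The three conditions are compared in \cite[\S 6]{has} and \cite{hasstab}. None of these existence theorems is used above.

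The relation $Y(B)\in\fa^\perp$ says that the $\fa$-component of the centre of mass does not depend on $B$. This is the invariant behind the obstructions of Mabuchi \cite{mab04} and Futaki \cite{fut}. Sano and Tipler use a twisted version of it to select their automorphism before solving the equation; the degree argument needs no such selection. The function $(u+\frac1k\xi_u)\rho_k$, obtained by summing (\ref{transport}) over an orthonormal basis, appears in \cite{hasstab} as a local density for the equivariant Riemann--Roch theorem. For anticanonically balanced metrics and K\"ahler--Ricci solitons, Ioos \cite{ioos1,ioos2} has streamlined Donaldson's method in a different way, using Berezin--Toeplitz quantisation.

\begin{remark}\label{inj}
The proof in \cite[\S 4.2]{has} deduces that a matrix $B$ is small from the smallness of $f_B$, with a loss polynomial in $k$. The $C^0$-estimate first used for this purpose was withdrawn in \cite{hasinj}, where a $W^{2,2}$-estimate is proposed instead. Any estimate of this kind needs a restriction on $B$, as Seyyedali \cite[\S 4]{sey} points out for the $L^2$-norm. Indeed, on $\mathbb{P}^1$ take the balanced basis with entries $\binom kj^{1/2}x^j$, $0\le j\le k$, and let $B$ have entries $B_{0k}=B_{k0}=1$ and no others. Then $\|B\|=\sqrt2$, while
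\[
f_B=2^{1-k}\,\mathrm{Re}\Big[\Big(\frac{2x}{1+|x|^2}\Big)^k\Big]
\]
has $C^l$-norm $O(k^l2^{-k})$ for every $l$. Proposition \ref{embed} avoids the issue, because the Gram matrix of $z_0$ for $L^2(\phi_k)$ is exactly $A^{-1}$ by construction.
\end{remark}

\end{document}
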